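\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{xcolor}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\Claw}{\mathsf{Claw}}
\newcommand{\err}{\mathcal E}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Var}{\operatorname{Var}}

\title{Normalized Adversaries: Tight Quantum Bounds for Element Distinctness in the Comparison Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deciding whether $n$ items from a totally ordered set are distinct takes $\Theta(n\log n)$ comparisons classically. For quantum algorithms, the best known lower bound has been $\Omega(n^{2/3})$, by Aaronson and Shi (JACM, 2004), and the best known upper bound has been $O(n^{2/3}\log n)$, by the quantum walk of Ambainis (FOCS 2004). We show that neither bound is tight. The bounded-error quantum comparison complexity of element distinctness is
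$$
Q(\ED_n)=\Theta\big((n\log n)^{2/3}\big).
$$
We also determine the complexity of detecting a common item, or claw, in two lists of any lengths $2\le M\le N$:
$$
Q(\Claw_{M,N})=\Theta\big((MN\log^2M)^{1/3}+\sqrt N\log M\big).
$$
The proofs use a normalization resembling the one that Henzinger, Kalinin and Upadhyay applied to the square root of the lower-triangular all-ones matrix in private continual counting.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The \emph{element distinctness} problem $\ED_n$ asks whether the entries of a list $x=(x_1,\dots,x_n)$ are pairwise different. In the \emph{comparison model}, the entries come from a totally ordered set, and an algorithm can inspect them only by asking whether $x_i<x_j$. A quantum algorithm asks such questions in superposition, through the unitary
\begin{equation}
O_x|i,j,c,w\rangle=o_{ij}(x)^c\,|i,j,c,w\rangle,
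\qquad
o_{ij}(x)=\begin{cases}-1& x_i<x_j\\ +1& x_i\ge x_j.\end{cases}
\label{eq:oracle}
\end{equation}
Here $i\neq j$, the bit $c$ is a control, and $w$ is the workspace. Between queries the algorithm may apply any unitary that does not depend on $x$. We write $Q(\cdot)$ for the least number of queries that solves a problem with error at most $1/3$ on every input.

A closely related problem is \emph{claw detection}, $\Claw_{M,N}$. The indices are partitioned into sets $A$ and $B$ of sizes $M\le N$, and the task is to decide whether there is a \emph{claw}, that is, a pair $(a,b)\in A\times B$ with $x_a=x_b$.

Classically, element distinctness is as hard as sorting and takes $\Theta(n\log n)$ comparisons (see~\cite{BDH+}). If a query reveals the value $x_i$ itself, the quantum complexity is $\Theta(n^{2/3})$~\cite{AS,Amb}. In the comparison model these two results no longer match. The algorithm keeps a sorted list and pays for a binary search at every step, whereas the lower bound makes no use of the order. A quantum computer speeds up binary search by only a constant factor~\cite{HNS,CC}, so one might expect the whole factor $\log n$ to be necessary. We show that exactly its $2/3$ power is.

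\begin{theorem}[Main Result]
\label{thm:main}
For all $n\ge2$ and all $2\le M\le N$, in the comparison model,
\begin{align*}
Q(\ED_n)&=\Theta\big((n\log n)^{2/3}\big),\\
Q(\Claw_{M,N})&=\Theta\big((MN\log^2M)^{1/3}+\sqrt N\log M\big).
\end{align*}
\end{theorem}

\subsection*{Comparison with prior work for element distinctness}
Buhrman et al.~\cite{BDH+} began the study of this problem in the comparison model. They proved the bounds $\Omega(\sqrt n)$ and $O(n^{3/4}\log n)$, and named closing the gap between the upper and lower bounds as their main open problem. H{\o}yer, Neerbek and Shi~\cite{HNS} raised the lower bound to $\Omega(\sqrt n\log n)$. The exponent $2/3$ was then settled by the lower bound of Aaronson and Shi~\cite{AS} and the quantum walk of Ambainis~\cite{Amb}, which uses $O(n^{2/3}\log n)$ comparisons (see also~\cite{Tani}).

The $\Omega(n^{2/3})$ bound has since received several new proofs, including those of Belovs~\cite{BelED,BelK} and of Ambainis, Kokainis and Vihrovs~\cite{AKV}. These proofs apply to value queries, for which $n^{2/3}$ is the right answer, so they cannot give a logarithmic factor. To our knowledge, neither $\Omega(n^{2/3})$ nor $O(n^{2/3}\log n)$ had been improved for comparisons. Theorem~\ref{thm:main} raises the first by a factor $\log^{2/3}n$ and lowers the second by a factor $\log^{1/3}n$; see Table~\ref{tab:ED}.

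\begin{table}[ht]
\centering
\caption{Bounds on $Q(\ED_n)$, up to constant factors. New bounds are in {\color{blue}blue}.}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & Lower bound & Upper bound\\ \hline
Buhrman et al.~\cite{BDH+} & $\sqrt n$ & $n^{3/4}\log n$\\ \hline
H{\o}yer, Neerbek \& Shi~\cite{HNS} & $\sqrt n\log n$ & $-$\\ \hline
Aaronson \& Shi~\cite{AS} & $n^{2/3}$ & $-$\\ \hline
Ambainis~\cite{Amb} & $-$ & $n^{2/3}\log n$\\ \hline
{\color{blue}This paper} & {\color{blue}$n^{2/3}\log^{2/3}n$} & {\color{blue}$n^{2/3}\log^{2/3}n$}\\ \hline
\end{tabular}
\label{tab:ED}
\end{table}

\subsection*{Comparison with prior work for claw detection}
With value queries, the complexity of claw detection is $\Theta((MN)^{1/3}+\sqrt N)$~\cite{BDH+,Zhang,Tani}. Tani~\cite{Tani} gave an algorithm for the comparison model that loses a factor $\log M$. By Theorem~\ref{thm:main}, the optimal loss is $\log^{2/3}M$ in the first term and $\log M$ in the second. The two terms cross at $N\approx M^2/\log^2M$. The new part is the first term. The second is a routine combination of unordered and ordered search, which we prove for completeness. Table~\ref{tab:claw} lists these results.

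\begin{table}[ht]
\centering
\caption{Bounds on $Q(\Claw_{M,N})$, up to constant factors. New bounds are in {\color{blue}blue}.}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
 & Lower bound & Upper bound\\ \hline
Buhrman et al.~\cite{BDH+} & $\sqrt N$ & $(M^{1/2}N^{1/4}+\sqrt N)\log M$\\ \hline
Zhang~\cite{Zhang} & $(MN)^{1/3}$ & $-$\\ \hline
Tani~\cite{Tani} & $-$ & $((MN)^{1/3}+\sqrt N)\log M$\\ \hline
{\color{blue}This paper} & \multicolumn{2}{c|}{\color{blue}$(MN\log^2M)^{1/3}+\sqrt N\log M$}\\ \hline
\end{tabular}
\label{tab:claw}
\end{table}

\subsection*{Implications for the comparison model}
Theorem~\ref{thm:main} shows that comparisons are asymptotically weaker than value queries for quantum element distinctness. It also shows that the usual conversion of a quantum walk to the comparison model, with one binary search per step, is not optimal. The lower bounds hold for stronger queries as well, such as tests of the form $x_i<v$ or $x_i-x_j<v$ for arbitrary constants $v$ (Section~\ref{sec:discussion}).

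\subsection{Our Techniques}
On a set of ordered values, the table of comparison outcomes is the lower-triangular all-ones matrix. Its square root $C$ is the lower-triangular Toeplitz matrix with coefficients $r_t=4^{-t}\binom{2t}{t}$~\cite{Bennett,FHU}. Henzinger, Kalinin and Upadhyay~\cite{HKU} improved the factorization $C\cdot C$ by scaling the columns of the right factor to unit length and compensating in the left factor. The vector $c$ below is the first column of their normalized factor, and our proofs also repair an unbalanced factorization by a diagonal rescaling. We do not need their sharp constants.

\begin{definition}[Normalized Square Root Jump]
\label{def:jump}
For $K\ge2$, let $L=L_K=\sum_{t=0}^{K-2}r_t^2$. Put $c_t=r_t/\sqrt L$ for $0\le t\le K-2$ and $c_t=0$ for larger $t$. Thus $c$ is the normalized first column of $C$ in dimension $K-1$. The \emph{jump weights} are $g_0=0$ and
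\[
g_\delta=\sum_{t\ge0}c_t\,(c_{t+\delta-1}-c_{t+\delta})\qquad(\delta\ge1).
\]
\end{definition}

Since $c$ is a nonnegative, nonincreasing unit vector, $g$ is a probability distribution on $\{1,\dots,K-1\}$. Wallis' inequality gives $\frac1{\pi(t+1)}\le r_t^2\le1$, and hence
\begin{equation}
\max\{1,\tfrac1\pi\log K\}\le L\le K.
\label{eq:L}
\end{equation}
Up to the normalization, these are the weights that Childs and Lee~\cite{CL} used for ordered search, refining the harmonic weights of~\cite{HNS}.

\subsubsection*{\underline{Finding the adversary}}
We divide the values into $K$ consecutive buckets and plant an equal pair in a random bucket $h$. To destroy the pair, we move one or both of its members to another bucket, and we add the three resulting terms with signs $+,+,-$. This sign pattern comes from the adversary of Belovs~\cite{BelED}, in which the members are resampled uniformly. We move them by a jump drawn from $g$. A comparison detects such a jump with amplitude only $O(1/L)$.

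The difficulty is that an algorithm can concentrate its knowledge on the entries of a few buckets. Our upper bound does exactly this. To defeat it, we also move every other entry, with a small probability $\kappa$, into bucket $h$ or into a bucket one jump away. This leaves the algorithm unsure which entries of those buckets were there originally.

This noise is unbalanced. It puts extra mass near $h$, whereas the $O(1/L)$ estimate requires the other entries to have the same law for every $h$. We therefore normalize it. We reweight the planted distribution so that every other entry is exactly uniform \emph{after} the noise. The reweighting costs nothing, because the state of an algorithm is a unit vector on every input. A query then makes progress
\[
O\Big(\kappa+\frac{1}{Ln\sqrt\kappa}\Big),
\]
and the choice $\kappa=(nL)^{-2/3}$ gives the lower bound.

\subsubsection*{\underline{Finding the algorithm}}
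Let $\ell\approx\log n$, and cut the values into $\ell^2$ intervals with random pivots. Finding an entry of a given interval by Grover search takes about $\ell$ comparisons, which is no more than the binary search that follows it. A quantum walk inside one interval should therefore cost $\ell\,(n/\ell^2)^{2/3}$. Searching over the intervals multiplies this by $\ell$, for a total of $(n\ell)^{2/3}$.

A direct implementation would lose further factors to error reduction. We avoid them by writing an explicit factorization for the dual adversary program, with the entries inside and outside an interval weighted by $\ell$ and $1/\ell$. Its outline is the learning graph of Belovs~\cite{BelLG}. Unequal weights for the outcomes of a test are used by Beigi and Taghavi~\cite{BT}, and Buhrman et al.~\cite{BDH+} searched over subproblems to save a logarithm when both lists are already sorted.

\section{Proof of the Lower Bounds in Theorem~\ref{thm:main}}
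\label{sec:lower}

The proof rests on two lemmas, which we state now and prove in Sections~\ref{sec:proofcross} and~\ref{sec:proofnoise}.

Fix integers $K\ge2$ and $q\ge1$. The entries take values in $\Omega=\{0,\dots,Kq-1\}$, which is divided into the \emph{buckets} $\Omega_h=\{hq,\dots,hq+q-1\}$ for $0\le h<K$. Let $u$ be the uniform distribution on $\Omega$, let $\beta_h$ be the uniform distribution on $\Omega_h$, and set
\[
\omega_h=\sum_{\delta=1}^{K-1}g_\delta\,\beta_{(h+\delta)\bmod K},
\qquad
\nu_h=\tfrac12(\beta_h+\omega_h).
\]
Write $\E_h$ for the average over a uniform $h$, and $p_h=\nu_h/u$ for the density of $\nu_h$. Then
\begin{equation}
\E_h\,\omega_h=u,\qquad \E_h\,p_h=1,\qquad p_h\le K,\qquad \beta_h,\omega_h\le2\nu_h .
\label{eq:basic}
\end{equation}
Functions take values in a finite-dimensional Hilbert space, and $\norm f_\mu^2=\int\norm{f}^2d\mu$.

\begin{lemma}[Crossing a threshold]
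\label{lem:cross}
Let $o:\Omega\to\{\pm1\}$ be monotone. For $\sigma\in\{\pm1\}$, let $J_\sigma$ be the set of $h$ such that $o$ takes the value $\sigma$ somewhere in $\Omega_h$. For a function $f$ on $\Omega$, define
\[
X_{h,\sigma}f=\one[h\in J_\sigma]\int(o-\sigma)f\,d\omega_h .
\]
Then
\[
\sum_{\sigma=\pm1}\E_h\norm{X_{h,\sigma}f}^2\le\frac{12}{L^2}\norm f_u^2 .
\]
\end{lemma}

For $0<\kappa<1/K$, define the \emph{normalized distribution}
\begin{equation}
u_h=\frac{u-\kappa\nu_h}{1-\kappa},\qquad\text{so that}\qquad(1-\kappa)u_h+\kappa\nu_h=u.
\label{eq:uh}
\end{equation}
It is a probability distribution with full support, because $p_h\le K$. We use two operators:
\begin{align*}
R_h&:L^2(u)\to L^2(u_h),& (R_hf)(v)&=(1-\kappa)f(v)+\kappa\textstyle\int f\,d\nu_h,\\
D_h&:L^2(u)\to L^2(\beta_h),& (D_hf)(v)&=f(v)-\textstyle\int f\,d\omega_h .
\end{align*}
For functions of several variables, a superscript lists the variables in which an operator acts. The next lemma is a reverse Poincar\'e inequality, like the familiar one for the noise operator on a product space.

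\begin{lemma}[Normalized noise]
\label{lem:noise}
For every $h$, every finite set $I$ and every function $F$ on $\Omega^I$,
\[
\sum_{b\in I}\big\|D_h^{b}R_h^{I\setminus\{b\}}F\big\|^2\le\frac4\kappa\norm F_{u^I}^2 .
\]
In the $b$-th term, variable $b$ has law $\beta_h$ and the other variables have law $u_h$, independently.
\end{lemma}

\subsection{The Main Lower Bound}
Let $n=M+N$. We say that an algorithm \emph{separates} if it accepts every input that has a claw and rejects every input with pairwise distinct entries, in both cases with error at most $1/400$. An algorithm for $\Claw_{M,N}$ or for $\ED_n$ separates after a constant number of repetitions.

\begin{theorem}
\label{thm:lower}
Let $16\le M\le N$, $K=\lfloor M^{1/4}\rfloor$ and $L=L_K$. Every algorithm that separates makes at least $(MNL^2)^{1/3}/140$ comparisons.
\end{theorem}

\begin{proof}
Set $q=20n^2$ and $\kappa=(MNL^2)^{-1/3}$. By eq.~\eqref{eq:L}, $\kappa K\le M^{1/4-2/3}<1$.

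\subsection*{The random inputs}
Choose $h\in\{0,\dots,K-1\}$, $a\in A$ and $b\in B$ uniformly and independently. Draw $z$ from $\beta_h$ and set $x_a=x_b=z$. Draw the other entries of $x$ independently from $u_h$. Write $\iota=(h,a,b,x)$.

Given $\iota$, we define three perturbed inputs $y^1,y^2,y^3$. Each index outside $\{a,b\}$ joins a set $Z$ independently with probability $\kappa$. The entries indexed by $Z$ are replaced by fresh samples from $\nu_h$, and the remaining entries outside $\{a,b\}$ are kept. This step is shared by the three inputs. Finally, we draw $z',z''$ independently from $\omega_h$ and put
\[
(y^1_a,y^1_b)=(z',z),\qquad(y^2_a,y^2_b)=(z,z''),\qquad(y^3_a,y^3_b)=(z',z'').
\]
Fix $s\in\{1,2,3\}$ and condition on $(h,a,b)$ only. The entries of $y^s$ are then independent. Those outside $\{a,b\}$ are uniform by eq.~\eqref{eq:uh}, and each of the other two has law $\beta_h$ or $\omega_h$. This has two consequences. First, no entry has an atom larger than $1/q$, so $y^s$ has a repeated entry with probability at most $n^2/q=1/20$. Second, by eq.~\eqref{eq:basic}, every nonnegative function $F$ satisfies
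\begin{equation}
\E\big[F(y^s)\mid h,a,b\big]\le4\,\E_{y\sim u^n}\big[p_h(y_a)\,p_h(y_b)\,F(y)\big].
\label{eq:density}
\end{equation}

\subsection*{The progress measure}
Suppose the algorithm makes $T$ queries. Let $\psi_t(x)$ be its state on input $x$ after $t$ queries and the unitary that follows them. With $(\epsilon_1,\epsilon_2,\epsilon_3)=(1,1,-1)$, define
\[
\Phi_t=\sum_{s=1}^3\epsilon_s\,\E\,\langle\psi_t(x),\psi_t(y^s)\rangle .
\]
This is a progress measure with negative weights in the sense of~\cite{HLS}. The initial state does not depend on the input, so $\Phi_0=1$.

The input $x$ always has a claw. If $y^s$ has distinct entries, then splitting the final states into their accepting and rejecting parts gives $|\langle\psi_T(x),\psi_T(y^s)\rangle|\le2\sqrt{1/400}$. Hence
\begin{equation}
|\Phi_T|\le3\big(\tfrac1{10}+\tfrac1{20}\big)<\tfrac12 .
\label{eq:end}
\end{equation}

Fix $t<T$ and write $\psi=\psi_t$. Unitaries preserve inner products, so
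\[
\Phi_{t+1}-\Phi_t=\E\,\langle O_x\psi(x),\err(\iota)\rangle,
\qquad
\err(\iota)=\sum_s\epsilon_s\,\E\big[(O_{y^s}-O_x)\psi(y^s)\mid\iota\big].
\]
For an ordered pair $e=(i,j)$, let $\psi_e$ be the component of $\psi$ that queries $e$ with control bit $1$. Then $\sum_e\norm{\psi_e(y)}^2\le1$ for every $y$, and $\err$ is the orthogonal sum of the components
\begin{equation}
\err_e(\iota)=\sum_s\epsilon_s\,\E\big[(o_e(y^s)-o_e(x))\,\psi_e(y^s)\mid\iota\big].
\label{eq:Ee}
\end{equation}
Since $O_x\psi(x)$ is a unit vector,
\begin{equation}
|\Phi_{t+1}-\Phi_t|\le\norm{\err}:=\Big(\sum_e\E\norm{\err_e(\iota)}^2\Big)^{1/2}.
\label{eq:step}
\end{equation}

In set notation we identify $e$ with its two endpoints. The difference $o_e(y^s)-o_e(x)$ vanishes unless $e$ meets $Z\cup\{a,b\}$. We therefore write $\err=\err^{(1)}+\err^{(2)}+\err^{(3)}$ by inserting into eq.~\eqref{eq:Ee} the indicators of three disjoint events:
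\begin{enumerate}
\item $e\cap Z\ne\emptyset$;
\item $e\cap Z=\emptyset$ and $|e\cap\{a,b\}|=1$;
\item $e=\{a,b\}$.
\end{enumerate}

\subsection*{Bounding \texorpdfstring{$\err^{(1)}$}{E(1)}}
Fix $s$, and let $V_e$ be the $s$-th summand of $\err^{(1)}_e$. Given $\iota$, the first event has probability at most $2\kappa$. By the Cauchy--Schwarz inequality,
\begin{equation}
\E\norm{V_e}^2\le8\kappa\sum_{j\in e}\E\big[\one[j\in Z]\,\norm{\psi_e(y^s)}^2\big].
\label{eq:CS}
\end{equation}
Given $(h,a,b,y^s)$, an index $j\notin\{a,b\}$ lies in $Z$ with probability $\kappa\,p_h(y^s_j)$. So eq.~\eqref{eq:density} gives
\[
\E\big[\one[j\in Z]\norm{\psi_e(y^s)}^2\big]
\le4\kappa\,\E_{y\sim u^n}\E_h\Big[p_h(y_j)\cdot\frac1M\sum_{a\in A}p_h(y_a)\cdot\frac1N\sum_{b\in B}p_h(y_b)\cdot\norm{\psi_e(y)}^2\Big].
\]
Let $m_k$ be the number of $a\in A$ with $y_a\in\Omega_k$, and put $\Lambda_A=\max_kKm_k/M$. Define $\Lambda_B$ in the same way from $B$. Since $\nu_h$ is a mixture of the $\beta_k$, the two averages above are at most $\Lambda_A$ and $\Lambda_B$ for every $h$. Using $\E_hp_h=1$, the right side is therefore at most
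\[
4\kappa\,\E_{y\sim u^n}\big[\Lambda_A\Lambda_B\norm{\psi_e(y)}^2\big].
\]
Under $u^n$ the variables $\Lambda_A$ and $\Lambda_B$ are independent, and
\[
\E\Lambda_A\le1+\frac KM\Big(\sum_k\Var m_k\Big)^{1/2}\le1+\frac K{\sqrt M}\le2 .
\]
Likewise $\E\Lambda_B\le2$. Summing eq.~\eqref{eq:CS} over $e$ gives $\sum_e\E\norm{V_e}^2\le8\kappa\cdot2\cdot4\kappa\cdot4=256\kappa^2$. The triangle inequality over the three values of $s$ yields
\begin{equation}
\big\|\err^{(1)}\big\|\le48\kappa .
\label{eq:E1}
\end{equation}

\subsection*{Bounding \texorpdfstring{$\err^{(2)}$}{E(2)}}
Fix $e$ and one of its endpoints $i$, and let $j$ be the other endpoint. We bound the contribution to $\E\|\err^{(2)}_e\|^2$ of the event $e\cap\{a,b\}=\{i\}$. The construction treats $A$ and $B$ alike, so we may assume $i\in A$. The event is then $a=i$ and $b\ne j$.

Write $v=x_j$ and $I=\{1,\dots,n\}\setminus\{i,j\}$. When entry $j$ equals $v$, the sign $o_e$ is a monotone function $o$ of entry $i$. Let $X_{h,\sigma}$ be the maps of Lemma~\ref{lem:cross} for this $o$, and define functions on $\Omega^I$ by
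\[
F_{h,\sigma,v}(y_I)=X_{h,\sigma}\big[\,y_i\mapsto\psi_e(y_i,v,y_I)\,\big],
\]
where the arguments of $\psi_e$ are entry $i$, entry $j$ and the entries in $I$.

Given $\iota$, we have $j\notin Z$ with probability $1-\kappa$, and in that case $y^s_j=v$. The input $y^2$ then agrees with $x$ on $e$, so it contributes nothing. The inputs $y^1$ and $y^3$ both have $z'$ in position $i$. They differ only in position $b$, which holds $z$ in $y^1$ and $z''$ in $y^3$. Put $\sigma_0=o(z)$, and note that $h\in J_{\sigma_0}$. Averaging over $z'$, $z''$ and the noise on $I\setminus\{b\}$ gives
\[
\err^{(2)}_e(\iota)=(1-\kappa)\,\big(D_h^bR_h^{I\setminus\{b\}}F_{h,\sigma_0,v}\big)(x_I).
\]
The sign $\sigma_0$ depends on $z=x_b$. We remove this dependence by bounding the squared norm by the sum over both signs. Given $(h,a,b)$, the entry $x_b$ has law $\beta_h$, while $v$ and the other entries of $x_I$ have law $u_h$, all independently. The contribution of our event is thus at most
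\begin{align*}
&\frac{(1-\kappa)^2}{MN}\,\E_h\,\E_{v\sim u_h}\sum_\sigma\sum_{b\in B\setminus\{j\}}\big\|D_h^bR_h^{I\setminus\{b\}}F_{h,\sigma,v}\big\|^2\\
&\qquad\le\frac{4(1-\kappa)^2}{\kappa MN}\,\E_h\,\E_{v\sim u_h}\sum_\sigma\norm{F_{h,\sigma,v}}_{u^I}^2
&&\text{(Lemma~\ref{lem:noise})}\\
&\qquad\le\frac{4}{\kappa MN}\,\E_{v\sim u}\,\E_{y_I\sim u^I}\sum_\sigma\E_h\norm{F_{h,\sigma,v}(y_I)}^2
&&\text{(as $(1-\kappa)u_h\le u$)}\\
&\qquad\le\frac{48}{\kappa MNL^2}\norm{\psi_e}_{u^n}^2
&&\text{(Lemma~\ref{lem:cross}).}
\end{align*}
The normalization is what permits the last step, since the law of $(v,y_I)$ no longer depends on $h$. We now add the contributions of the two endpoints and sum over $e$. As $MNL^2=\kappa^{-3}$,
\begin{equation}
\big\|\err^{(2)}\big\|\le\Big(\frac{96}{\kappa MNL^2}\Big)^{1/2}\le10\kappa .
\label{eq:E2}
\end{equation}

\subsection*{Bounding \texorpdfstring{$\err^{(3)}$}{E(3)}}
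Fix $s$ and $e=(i,j)$. The event $e=\{a,b\}$ has probability at most $1/(MN)$. By Jensen's inequality and eq.~\eqref{eq:density}, the $s$-th summand of $\err_e^{(3)}$ has expected squared norm at most
\[
\frac{16}{MN}\,\E_{y\sim u^n}\E_h\big[p_h(y_i)p_h(y_j)\norm{\psi_e(y)}^2\big]\le\frac{16K}{MN}\norm{\psi_e}_{u^n}^2 .
\]
By eq.~\eqref{eq:L}, $KL^{4/3}\le K^{7/3}\le M^{2/3}\le(MN)^{1/3}$, which means that $K/(MN)\le\kappa^2$. Summing over $e$ and using the triangle inequality over $s$, we get
\begin{equation}
\big\|\err^{(3)}\big\|\le12\sqrt{\frac K{MN}}\le12\kappa .
\label{eq:E3}
\end{equation}

\subsection*{Combining the three bounds}
By eqs.~\eqref{eq:step}, \eqref{eq:E1}, \eqref{eq:E2} and~\eqref{eq:E3}, each query changes the progress measure by at most $70\kappa$. Since $\Phi_0=1$ and $|\Phi_T|<1/2$, we have $T\ge1/(140\kappa)$. This proves Theorem~\ref{thm:lower}.
\end{proof}

By eq.~\eqref{eq:L}, $L=\Omega(\log M)$ in Theorem~\ref{thm:lower}. Taking $M=\lfloor n/2\rfloor$ and $N=\lceil n/2\rceil$ gives $Q(\ED_n)=\Omega((n\log n)^{2/3})$ for $n\ge32$. For smaller $n$ it suffices that at least one query is needed.

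\subsection{Lists of Very Different Lengths}

\begin{lemma}
\label{lem:unbalanced}
For $2\le M\le N$, every algorithm that separates makes $\Omega(\sqrt N\log M)$ comparisons.
\end{lemma}

\begin{proof}
Take $K=M$, $L=L_K$ and $q=20n^2$. Fix the entries indexed by $A$ to be $0,q,\dots,(K-1)q$, and regard the states as functions on $\Omega^B$. Choose $h$ and $b\in B$ uniformly, set $x_b=hq$, and draw the other entries in $B$ independently from $u$. Obtain $y$ from $x$ by replacing entry $b$ with a sample from $\omega_h$.

The input $x$ has a claw. The entries of $y$ in $B$ are independent and uniform, so $y$ has a repeated entry with probability at most $1/20$. As in eq.~\eqref{eq:end}, the measure $\Phi_t=\E\langle\psi_t(x),\psi_t(y)\rangle$ satisfies $\Phi_0=1$ and $|\Phi_T|<1/2$.

Eq.~\eqref{eq:step} holds with $\iota=(h,b,x)$ and $\err_e=\E[(o_e(y)-o_e(x))\psi_e(y)\mid\iota]$. This vector vanishes unless $b\in e$. If $b\in e$, fix all entries other than $b$; they are independent of $h$. Then $o_e$ is a monotone function $o$ of entry $b$, and $\err_e=X_{h,\sigma}\psi_e$ with $\sigma=o(hq)$. Lemma~\ref{lem:cross} gives
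\[
\norm\err^2\le\sum_e\frac2N\cdot\frac{12}{L^2}\norm{\psi_e}_{u^B}^2\le\frac{24}{NL^2}.
\]
Hence $T\ge L\sqrt N/10$, and eq.~\eqref{eq:L} finishes the proof.
\end{proof}

Theorem~\ref{thm:lower} and Lemma~\ref{lem:unbalanced} give the lower bound on $Q(\Claw_{M,N})$ for $M\ge16$. For $M<16$, the bound of Lemma~\ref{lem:unbalanced} dominates the other term up to a constant factor.

\subsection{Proof of Lemma~\ref{lem:cross}}
\label{sec:proofcross}

Let $H=(g_{i+j+1})_{i,j\ge0}$. We first show that $\norm H=1/L$, following the calculation in~\cite{CL}. The identity $\sum_{t=0}^sr_tr_{s-t}=1$, which says that $C^2$ is the lower-triangular all-ones matrix, gives $\sum_{t+j=s}c_tc_j=1/L$ for $s\le K-2$. For larger $s$ we have $c_{s+i}=c_{s+i+1}=0$. Therefore, for $0\le i\le K-2$,
\[
(Hc)_i=\sum_{j,t\ge0}c_jc_t\,(c_{t+j+i}-c_{t+j+i+1})=\frac1L\sum_{s\ge0}(c_{s+i}-c_{s+i+1})=\frac{c_i}L .
\]
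The matrix $H$ is symmetric and nonnegative, and it is supported on the indices $i,j\le K-2$, where $c$ is positive. By the Perron--Frobenius theorem, $\norm H=1/L$.

Now put $\phi_k=\int\norm f\,d\beta_k$, so that $\frac1K\sum_k\phi_k^2\le\norm f_u^2$. The function $o-\sigma$ is at most $2$ in absolute value and vanishes on the buckets outside $J_{-\sigma}$. Thus, for $h\in J_\sigma$,
\[
\norm{X_{h,\sigma}f}\le2\sum_{k\in J_{-\sigma}}g_{(k-h)\bmod K}\,\phi_k .
\]
It remains to bound the norm of the matrix $(g_{(k-h)\bmod K})_{h\in J_\sigma,\,k\in J_{-\sigma}}$ for each sign. Let $\tau=o(0)$. Since $o$ is monotone, there is a $d$ with $J_\tau\subseteq\{0,\dots,d\}$ and $J_{-\tau}\subseteq\{d,\dots,K-1\}$.

For $\sigma=\tau$, the entries are $g_{(d-h)+(k-d)}$, so we have a submatrix of $(g_{i+j})_{i,j\ge0}$. Row $0$ of the latter matrix has the same norm as row $0$ of $H$, and its other rows form $H$. Its squared norm is therefore at most $2/L^2$.

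For $\sigma=-\tau$, we have $h\ge k$ and the entries are $g_{(K-1-h)+k+1}$. This includes the case $h=k$, because $g_0=g_K=0$. We thus have a submatrix of $H$, of squared norm at most $1/L^2$.

Adding the two cases gives the bound $4(2+1)L^{-2}\norm f_u^2$, which proves Lemma~\ref{lem:cross}.\qed

\subsection{Proof of Lemma~\ref{lem:noise}}
\label{sec:proofnoise}

Consider one variable first. Draw $v$ from $u_h$. Let $y=v$ with probability $1-\kappa$, and otherwise draw $y$ from $\nu_h$. By eq.~\eqref{eq:uh}, $y$ has law $u$, and $(R_hf)(v)=\E[f(y)\mid v]$. The variance of a mixture is at least the average variance of its components, so
\[
\norm f_u^2-\norm{R_hf}_{u_h}^2=\E\Var\big(f(y)\mid v\big)\ge\kappa\Var_{\nu_h}f .
\]
Next, $\nu_h=\frac12(\beta_h+\omega_h)$ and Jensen's inequality give
\[
\Var_{\nu_h}f=\tfrac12\,\E_{z,z'\sim\nu_h}\norm{f(z)-f(z')}^2
\ge\tfrac14\,\E_{z\sim\beta_h,\,z'\sim\omega_h}\norm{f(z)-f(z')}^2
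\ge\tfrac14\norm{D_hf}_{\beta_h}^2 .
\]
Hence $0\preceq R_h^*R_h+\frac\kappa4D_h^*D_h\preceq\mathrm{Id}$ on $L^2(u)$. The tensor power of this operator over $I$ is then at most the identity on $L^2(u^I)$. Every term in the expansion of that tensor power is positive semidefinite. Keeping only the terms with exactly one factor $\frac\kappa4D_h^*D_h$, and evaluating the quadratic form at $F$, proves Lemma~\ref{lem:noise}.\qed

\section{Basic Preliminaries}
\label{sec:prelim}

For the upper bounds we identify an input $x$ with its string of comparison outcomes $(o_e(x))_e$. Let $\mathcal X$ and $\mathcal Y$ be disjoint sets of such strings.

\begin{definition}[Cost of a matrix]
A real matrix $W$ indexed by $\mathcal X\times\mathcal Y$ \emph{has cost} $(p(x),p'(y))$ if there are real vectors $v_{x,e}$ and $w_{y,e}$ such that, for all $x\in\mathcal X$ and $y\in\mathcal Y$,
\[
W(x,y)=\sum_{e:\,o_e(x)\ne o_e(y)}\langle v_{x,e},w_{y,e}\rangle,
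\qquad\sum_e\norm{v_{x,e}}^2\le p(x),\qquad\sum_e\norm{w_{y,e}}^2\le p'(y).
\]
\end{definition}

We use the tightness of the general adversary bound in the following form.

\begin{theorem}[Reichardt~\cite{Rei}; see also~\cite{LMRSS}]
\label{thm:adv}
Suppose the all-ones matrix on $\mathcal X\times\mathcal Y$ has cost $(p,p)$, where $p$ does not depend on the inputs. Then there is a quantum algorithm with $O(p)$ queries that accepts every input in $\mathcal X$ and rejects every input in $\mathcal Y$, with error at most $1/10$.
\end{theorem}

\begin{lemma}[Rules for costs]
\label{lem:rules}
Costs obey the following rules.
\begin{enumerate}
\item[(a)] The costs of a sum of matrices add.
\item[(b)] If $W$ has cost $(p,p')$, then $\alpha(x)W(x,y)\alpha'(y)$ has cost $(\alpha^2p,\alpha'^2p')$ for any real functions $\alpha,\alpha'$. In particular, $W$ has cost $(\theta p,p'/\theta)$ for every $\theta>0$.
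\item[(c)] If $W$ has cost $(p,p')$, then so does $\one[\phi(x)=\phi(y)]\,W(x,y)$ for any function $\phi$.
\item[(d)] For a comparison tree of depth at most $d$, the matrix $\one[x\text{ and }y\text{ reach different leaves}]$ has cost $(d,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take direct sums of the vectors. For (b), rescale them. For (c), write the matrix as $\sum_\varrho\one[\phi(x)=\varrho]\,W(x,y)\,\one[\phi(y)=\varrho]$ and apply (a) and (b).

For (d), assign orthonormal vectors to the internal nodes. Let $v_{x,e}$ be the sum of the vectors of the nodes on the path of $x$ that query $e$, and define $w_{y,e}$ in the same way. The sum in the definition of cost then counts the nodes common to both paths at which the answers differ. There is one such node if the leaves differ, and none otherwise.
\end{proof}

\section{Our Factorization and Proof of the Upper Bounds in Theorem~\ref{thm:main}}
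\label{sec:upper}

Let $\ell=\lceil\log_2M\rceil$ and $P=\ell^2$. The algorithm for $\Claw_{M,N}$ has three steps.
\begin{enumerate}
\item Draw $P$ indices from $A$ uniformly and independently. Sort them, and keep one index for each value that occurs. These \emph{pivots} split the remaining values into at most $P+1$ open intervals $I_k$, two of them unbounded.
\item Use Grover search~\cite{BBHT} to look for a pivot and an index in $B$ with equal entries, with one-sided error at most $1/10$. Accept if such a pair is found.
\item Otherwise, run the algorithm of Theorem~\ref{thm:adv} for the sets $\mathcal X$ and $\mathcal Y$ below, and return its answer.
\end{enumerate}
The first two steps use $O(P\log(2P)+\sqrt{PN})=O(\ell\sqrt N)$ comparisons.

Call an interval \emph{light} if it contains $x_a$ for at most $8M/P$ indices $a\in A$. Fix the pivot indices, and consider only inputs on which they have the order found in the first step. Let $\mathcal X$ consist of those inputs that have a claw whose value lies in a light interval. Let $\mathcal Y$ consist of those with no claw.

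The analysis has three parts. Lemma~\ref{lem:light} shows that the pivots are likely to be good. Lemma~\ref{lem:load} bounds the cost of examining one more entry. Lemma~\ref{lem:total} combines such steps into a factorization of the all-ones matrix.

\begin{lemma}[Choice of pivots]
\label{lem:light}
Fix an input and a value $v$. With probability at least $1-2e^{-4}$, either $v$ is the value of a pivot or $v$ lies in a light interval.
\end{lemma}

\begin{proof}
Let $s=\lceil4M/P\rceil$. Suppose at least $s$ of the entries indexed by $A$ are $\ge v$, and mark the $s$ smallest of them, breaking ties arbitrarily. Some marked index is drawn except with probability $(1-s/M)^P\le e^{-4}$. In that case, either $v$ is the value of a pivot, or its interval contains at most $s-1$ entries of $A$ that are $\ge v$. The same conclusion is trivial if fewer than $s$ entries of $A$ are $\ge v$. Argue likewise for the entries $\le v$, and note that $2(s-1)\le8M/P$.
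\end{proof}

Let $\lambda_{k,i}(x)=\one[x_i\in I_k]$. For a set $S$ of indices, the \emph{record} $\rec_{k,S}(x)$ consists of the set $\{i\in S:x_i\in I_k\}$ together with the order, including ties, that $x$ induces on it. Define
\[
G_{k,S}(x,y)=\one[\rec_{k,S}(x)=\rec_{k,S}(y)].
\]

\begin{lemma}[Cost of one more entry]
\label{lem:load}
For $S\subseteq A$ and any index $i\notin S$, the matrix $G_{k,S}-G_{k,S\cup\{i\}}$ has cost $(\chi_{k,i}(x),\chi_{k,i}(y))$, where
\[
\chi_{k,i}=5\ell\,\lambda_{k,i}+\frac2\ell .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{k,i}$. Suppose $x$ and $y$ have the same record on $S$. Their records on $S\cup\{i\}$ differ if entry $i$ lies in $I_k$ for exactly one of them. They also differ if it lies in $I_k$ for both but takes different positions relative to the recorded entries, where a tie counts as a position. In all other cases they agree. Hence
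\[
G_{k,S}-G_{k,S\cup\{i\}}=G_{k,S}\cdot\Big(\lambda(x)(1-\lambda(y))+(1-\lambda(x))\lambda(y)+\lambda(x)\lambda(y)\,\one[\text{positions differ}]\Big).
\]

The bit $\lambda$ is computed by a tree of depth at most $2$. By rules (d) and (b), the matrix $\lambda(x)(1-\lambda(y))$ has cost $(2\lambda(x),2(1-\lambda(y)))$. Rescaling with $\theta=\ell$ gives cost $(2\ell\lambda(x),2(1-\lambda(y))/\ell)$. Symmetrically, $(1-\lambda(x))\lambda(y)$ has cost $(2(1-\lambda(x))/\ell,2\ell\lambda(y))$. By rule (c), multiplying by $G_{k,S}$ preserves these costs.

For the last term, fix a record $\varrho$ on $S$. It has at most $M$ distinct values. Binary search followed by one test for equality finds the position of entry $i$ with at most $\ell+2\le3\ell$ comparisons. Among inputs with record $\varrho$, the position and the leaf of this tree determine each other. Apply rule (d) to the tree, multiply the rows and the columns by $\lambda\cdot\one[\rec_{k,S}=\varrho]$, and sum over $\varrho$. This shows that the last term, including the factor $G_{k,S}$, has cost $(3\ell\lambda(x),3\ell\lambda(y))$. Adding the three costs proves Lemma~\ref{lem:load}.
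\end{proof}

For each $x\in\mathcal X$, fix a claw $(a,b)$ whose value lies in a light interval $I_{k(x)}$. Every entry lies in at most one interval, and there are at most $2\ell^2$ intervals. So for all $x\in\mathcal X$, all $y\in\mathcal Y$ and all indices $i$,
\begin{equation}
\chi_{k(x),i}(x)\le7\ell,\qquad
\frac1M\sum_{j\in A}\chi_{k(x),j}(x)\le\frac{42}\ell,\qquad
\sum_k\chi_{k,i}(y)\le9\ell .
\label{eq:balance}
\end{equation}

\begin{lemma}[Cost of the factorization]
\label{lem:total}
For every integer $1\le r\le M/2$, the all-ones matrix on $\mathcal X\times\mathcal Y$ has cost $(p,p)$ with
\[
p=O\big(r+\ell\sqrt M+\ell\sqrt{MN/r}\big).
\]
\end{lemma}

\begin{proof}
Given $x$ with its claw $(a,b)$, let $i_1,\dots,i_r$ be a uniformly random sequence of distinct elements of $A\setminus\{a\}$. Put $i_{r+1}=a$, $i_{r+2}=b$ and $S_t=\{i_1,\dots,i_t\}$. Let $\mu_{t,x}$ be the law of $(S_{t-1},i_t)$, and define
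\[
W_t(x,y)=\sum_{S,i}\mu_{t,x}(S,i)\,\big(G_{k(x),S}-G_{k(x),S\cup\{i\}}\big)(x,y).
\]
We have $G_{k(x),\emptyset}(x,y)=1$. We also have $G_{k(x),S_{r+2}}(x,y)=0$, because the record of $x$ shows a claw and $y$ has none. The sum $W_1+\dots+W_{r+2}$ therefore telescopes to the all-ones matrix.

Let $\mu_t$ be the uniform distribution on the pairs $(S,i)$ with $S\subseteq A$ and $|S|=t-1$, where $i\in A\setminus S$ if $t\le r+1$ and $i\in B$ if $t=r+2$. It does not depend on $x$. Summing over the support of $\mu_t$, we can write
\[
W_t(x,y)=\sum_k\sum_{S,i}\frac{\one[k=k(x)]\,\mu_{t,x}(S,i)}{\sqrt{\mu_t(S,i)}}\cdot\big(G_{k,S}-G_{k,S\cup\{i\}}\big)(x,y)\cdot\sqrt{\mu_t(S,i)} .
\]
Suppose that $\mu_{t,x}\le\theta_t\mu_t$ for all $x$. Then Lemma~\ref{lem:load}, rules (a) and (b), and the last inequality of eq.~\eqref{eq:balance} show that $W_t$ has cost
\[
\big(\theta_t\,\E_{(S,i)\sim\mu_{t,x}}\chi_{k(x),i}(x),\ 9\ell\big).
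\]
In each of the following cases, $\mu_{t,x}$ is $\mu_t$ conditioned on an event, and we take $1/\theta_t$ to be a lower bound on the probability of that event.

\subsection*{Case 1: \texorpdfstring{$t\le r$}{t <= r}}
The event is $a\notin S\cup\{i\}$, which has probability $1-t/M\ge1/2$. Under $\mu_t$ the index $i$ is uniform in $A$. By eq.~\eqref{eq:balance}, the expectation of $\chi_{k(x),i}(x)$ under $\mu_{t,x}$ is then at most $84/\ell$. The cost is $(168/\ell,9\ell)$.

\subsection*{Case 2: \texorpdfstring{$t=r+1$}{t = r+1}}
The event is $i=a$, which has probability $1/M$. The cost is $(7\ell M,9\ell)$.

\subsection*{Case 3: \texorpdfstring{$t=r+2$}{t = r+2}}
The event is that $a\in S$ and $i=b$, which has probability $(r+1)/(MN)$. The cost is $(7\ell MN/r,9\ell)$.

\medskip
By rule (b), each pair of costs can be replaced by two copies of its geometric mean. These means are $O(1)$, $O(\ell\sqrt M)$ and $O(\ell\sqrt{MN/r})$, respectively. Summing over $t$ proves Lemma~\ref{lem:total}.
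\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Choose $r=\min\{\lfloor M/2\rfloor,\lceil(MN\ell^2)^{1/3}\rceil\}$. If the first term attains the minimum, then $\ell\sqrt{MN/r}=O(\ell\sqrt N)$. Otherwise $\ell\sqrt{MN/r}\le(MN\ell^2)^{1/3}$. By Lemma~\ref{lem:total} and Theorem~\ref{thm:adv}, the whole algorithm uses
\[
O\big((MN\ell^2)^{1/3}+\ell\sqrt N\big)
\]
comparisons.

An input with no claw is accepted with probability at most $1/10$. For an input with a claw, apply Lemma~\ref{lem:light} to the value of that claw. If this value belongs to a pivot, the second step accepts with probability at least $9/10$. If it lies in a light interval, the input is in $\mathcal X$, and the third step accepts with probability at least $9/10$. The error is thus at most $2e^{-4}+1/10<1/3$.

For $\ED_n$ with $n\ge4$, split the indices at random into sets of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and run the claw algorithm. A fixed equal pair is split with probability at least $1/2$, and an input with distinct entries never has a claw. The acceptance probabilities in the two cases are at least $1/3$ and at most $1/10$. A constant number of repetitions therefore decides $\ED_n$ with $O((n\log n)^{2/3})$ comparisons.
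\end{proof}

\section{Discussion on the Query Model}
\label{sec:discussion}

Section~\ref{sec:lower} uses only two properties of the signs $o_e$ in eq.~\eqref{eq:oracle}. Each sign depends on at most two entries, and it is monotone in either entry when the other is fixed. The lower bounds therefore hold, with the same proofs, if the algorithm may query any predicates with these properties in superposition. This covers comparisons with constants and all linear tests on two entries. The hard inputs consist of integers of size $O(n^3)$.

We have counted comparisons only, and we make no claim about the running time or the memory of the algorithm supplied by Theorem~\ref{thm:adv}. We also leave open the logarithmic factors in the comparison complexity of the two-to-one collision problem and of $k$-distinctness for $k\ge3$.

\begin{thebibliography}{99}

\bibitem{AS} S. Aaronson and Y. Shi. Quantum lower bounds for the collision and the element distinctness problems. \emph{Journal of the ACM}, 51(4):595--605, 2004.

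\bibitem{Amb} A. Ambainis. Quantum walk algorithm for element distinctness. \emph{SIAM Journal on Computing}, 37(1):210--239, 2007. Preliminary version in FOCS 2004.

\bibitem{AKV} A. Ambainis, M. Kokainis, and J. Vihrovs. Elementary proofs of quantum lower bounds for element distinctness, $k$-sum and $k$-distinctness. arXiv:2610.32693, 2026.

\bibitem{BT} S. Beigi and L. Taghavi. Quantum speedup based on classical decision trees. \emph{Quantum}, 4:241, 2020.

\bibitem{BelED} A. Belovs. Adversary lower bound for element distinctness. arXiv:1204.5074, 2012.

\bibitem{BelLG} A. Belovs. Span programs for functions with constant-sized 1-certificates. In \emph{STOC}, 2012.

\bibitem{BelK} A. Belovs. Tight quantum lower bound for $k$-distinctness. arXiv:2604.05133, 2026.

\bibitem{Bennett} G. Bennett. Schur multipliers. \emph{Duke Mathematical Journal}, 44(3):603--639, 1977.

\bibitem{BBHT} M. Boyer, G. Brassard, P. H{\o}yer, and A. Tapp. Tight bounds on quantum searching. \emph{Fortschritte der Physik}, 46:493--505, 1998.

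\bibitem{BDH+} H. Buhrman, C. D\"urr, M. Heiligman, P. H{\o}yer, F. Magniez, M. Santha, and R. de Wolf. Quantum algorithms for element distinctness. \emph{SIAM Journal on Computing}, 34(6):1324--1330, 2005. arXiv:quant-ph/0007016.

\bibitem{CC} J. Carolan and A. M. Childs. Optimal quantum algorithms for ordered search. arXiv:2609.34293, 2026.

\bibitem{CL} A. M. Childs and T. Lee. Optimal quantum adversary lower bounds for ordered search. In \emph{ICALP}, 2008. arXiv:0708.3396.

\bibitem{FHU} H. Fichtenberger, M. Henzinger, and J. Upadhyay. Constant matters: Fine-grained error bound on differentially private continual observation. In \emph{ICML}, 2023.

\bibitem{HKU} M. Henzinger, N. P. Kalinin, and J. Upadhyay. Normalized square root: Sharper matrix factorization bounds for differentially private continual counting. arXiv:2509.14334, 2025.

\bibitem{HLS} P. H{\o}yer, T. Lee, and R. \v{S}palek. Negative weights make adversaries stronger. In \emph{STOC}, 2007.

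\bibitem{HNS} P. H{\o}yer, J. Neerbek, and Y. Shi. Quantum complexities of ordered searching, sorting, and element distinctness. \emph{Algorithmica}, 34(4):429--448, 2002.

\bibitem{LMRSS} T. Lee, R. Mittal, B. W. Reichardt, R. \v{S}palek, and M. Szegedy. Quantum query complexity of state conversion. In \emph{FOCS}, 2011.

\bibitem{Rei} B. W. Reichardt. Reflections for quantum query algorithms. In \emph{SODA}, pages 560--569, 2011.

\bibitem{Tani} S. Tani. Claw finding algorithms using quantum walk. \emph{Theoretical Computer Science}, 410(50):5285--5297, 2009. arXiv:0708.2584.

\bibitem{Zhang} S. Zhang. Promised and distributed quantum search. In \emph{COCOON}, 2005.

\end{thebibliography}

\end{document}
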